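\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathfrak L}
\newcommand{\KK}{\mathcal K}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\w}{\boldsymbol w}
\newcommand{\e}{\boldsymbol e}
\newcommand{\ind}{\mathtt 1}

\title[Scaling limit of zero-range processes for all parameters]
{Reflected and absorbed diffusions as the scaling limit of zero-range
processes: the whole range of parameters}
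\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a zero-range process on a finite set $S$ with jump rates
$g_i(n)=m_i[1+b_i/n+o(1/n)]$, where $m$ is the stationary state of the
underlying irreducible, not necessarily reversible, Markov chain. We
prove that, for every $b\in\R^S$ and every initial condition, the
particle densities converge on the diffusive time scale to a diffusion
on the simplex, characterized by a well-posed martingale problem. A
site with $b_i\ge1$ stays empty once it is emptied, while a site with
$b_i<1$ is refilled instantaneously. This extends the theorem of
Beltr\'an, Choi and Landim for $b_i\equiv b\ge1$ and settles the case
$b<1$, which they left open. We also prove that the dimension decays
by exactly one at each absorption, and we determine which faces the
reflected diffusion visits.
\end{abstract}

\maketitle

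\section{Introduction}

Zero-range processes with jump rates $g(n)=1+b/n$ are a basic model of
condensation \cite{E,GSS}. When $N$ particles move on a fixed finite
set $S$ and $b\ge1$, the stationary state puts almost all of them on
one site. For $b>1$, this condensate moves on the time scale $N^{1+b}$
\cite{BL}. For $b<1$ there is no condensate.

The particle densities evolve on the time scale $N^2$. Beltr\'an, Jara
and Landim \cite{BJL} identified their limit for $b>1$. It is a
diffusion on the simplex which never leaves a face that it has
reached. Beltr\'an, Choi and Landim \cite{BCL} corrected a step of
that proof and extended the result to $b=1$. They pose convergence for
$b<1$, where they expect reflection at the boundary, as an open
problem. Both articles also conjecture that only one coordinate
vanishes at each absorption; see \cite[Section 2.7.C]{BJL} and the end
of \cite[Section 8]{BCL}.

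Some related limits are known in queueing theory. Constant rates give
a closed Jackson network, which converges to an obliquely reflected
Brownian motion \cite{CM}. Yamada \cite{Y} obtained Bessel-type limits
for certain tandem queues, and L\'epingle \cite{L} studied planar
diffusions with repulsive oblique drifts of order $1/x_i$. The range
$0<b<1$ has a difficulty of its own. Near the face $\{x_i=0\}$, the
coordinate $x_i$ behaves as a Bessel process of dimension
$1-b\in(0,1)$. The limit is therefore not a semimartingale, and it
cannot be defined through the Skorokhod map.

In this article we prove convergence, and well-posedness of the
martingale problem, for all real values of $b$. The parameter may
depend on the site, so that absorption and reflection can coexist. We
also prove the conjecture mentioned above. Finally, for constant $b<1$
we show that $k<|S|$ given sites can be simultaneously empty in the
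limit if and only if $k(1-b)<2$.

The proof is an induction on the number of sites. Away from the
vertices of the simplex, the occupied sites can be merged into one. At
a vertex, uniqueness follows from a ratio limit theorem for harmonic
functions. This scheme comes from the work of Kwon and Williams
\cite{KW} and of Taylor and Williams \cite{TW} on reflected Brownian
motion; see also \cite{CK}. For convergence, the main point is to show
that the particle system does not stick to a vertex. We use the
product stationary state to bound from below the probability that the
diffusion escapes from a vertex, and we then transfer this bound to
the particle system, scale by scale. Absorption is proved by counting
excursions, which avoids the extension of the domain carried out in
\cite{BCL}.

As in \cite{BJL,BCL}, we assume that $g_i(n)/m_i$ has the same limit
at all sites. Sites with a larger limit are not treated here.

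\section{Model and Main Results}\label{sec2}

Let $r(i,j)$ be the jump rates of an irreducible Markov chain on a
finite set $S$, with $r(i,i)=0$ and stationary state $m$. Let
$(\e_i)$ be the canonical basis of $\R^S$, and set
\[
a_{ij}=-m_ir(i,j)\ \ (i\ne j),\qquad a_{ii}=m_i\sum_j r(i,j),\qquad
\w_i=\sum_j m_ir(i,j)(\e_j-\e_i).
\]
The rows and the columns of $a$ sum to zero, and for $f\in\R^S$,
\begin{equation}\label{alg}
\w_i\cdot f=-(af)_i,\qquad
f\cdot af=\frac12\sum_{i\ne j}|a_{ij}|\,(f_i-f_j)^2 .
\end{equation}
By irreducibility, $\sum_i\w_i=0$ is the only linear relation among
the vectors $\w_i$, and $a+a^T$ is positive definite on
$T_\Sigma=\{v\in\R^S:\sum_iv_i=0\}$.

\subsection*{Zero-range process}
Let $g_i(0)=0$ and $g_i(n)>0$ for $n\ge1$. Write $\bar g_i=g_i/m_i$,
and assume that
\begin{equation}\label{rates}
\lim_{n\to\infty} n\,\big(\bar g_i(n)-1\big)=b_i\in\R,\qquad i\in S .
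\end{equation}
In the configuration $\eta\in\mathbb N^S$, a particle jumps from $i$
to $j\neq i$ at rate $g_i(\eta_i)r(i,j)=\bar g_i(\eta_i)|a_{ij}|$.
With $N$ particles, the process $\eta(tN^2)/N$ takes values in
\[
\Sigma_N=\Sigma\cap N^{-1}\mathbb N^S,\qquad\text{where}\quad
\Sigma=\Big\{x\in\R_+^S:\sum_ix_i=1\Big\}.
\]
Denote its generator by $\mathcal L_N$, and its law on
$D(\R_+,\Sigma)$, starting from $x$, by $\PP^N_x$. The canonical
process is denoted by $X$.

We call $(S,a,b)$ a \emph{model}. Every irreducible matrix with
nonpositive off-diagonal entries and zero row and column sums can play
the role of $a$. A site $i$ is \emph{absorbing} if $b_i\ge1$ and
\emph{reflecting} if $b_i<1$.

\subsection*{Martingale problem}
We use the domain of \cite{BJL,BCL}. Let $\DD_S$ be the set of
$F\in C^2(\Sigma)$ such that, for every $i$, the function
$\psi^F_i(x)=\ind\{x_i>0\}\,x_i^{-1}\nabla_{\w_i}F(x)$ is continuous
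on $\Sigma$. Define
\[
\LL F=\sum_i b_i\,\psi_i^F
+\frac12\sum_{i\ne j}|a_{ij}|\,\nabla^2_{\e_j-\e_i}F
=\sum_i b_i\,\psi_i^F+\sum_{i,j}a_{ij}\,\partial_i\partial_jF .
\]

\begin{definition}
A probability measure on $C(\R_+,\Sigma)$ solves the
$(\LL,\DD_S)$-martingale problem if
$M^F_t=F(X_t)-F(X_0)-\int_0^t\LL F(X_s)\,ds$ is a martingale for all
$F\in\DD_S$. The solution is \emph{non-sticky} if, almost surely,
\begin{equation}\label{ns}
\int_0^\infty\ind\{X_t(j)=0\}\,dt=0\quad
\text{for every reflecting site }j.
\end{equation}
\end{definition}

\begin{theorem}\label{main}
Let $b\in\R^S$. For each $x\in\Sigma$, the $(\LL,\DD_S)$-martingale
problem has exactly one non-sticky solution $\PP_x$ starting at $x$.
If $x_N\in\Sigma_N$ and $x_N\to x$, then $\PP^N_{x_N}$ converges
weakly to $\PP_x$ in the Skorokhod topology. The family $(\PP_x)$ is
strong Markov and weakly continuous in $x$.
\end{theorem}

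\begin{remark}
If $b_i\equiv b\ge1$, condition \eqref{ns} is void and we recover the
main theorem of \cite{BCL}. If there is a reflecting site and
$|S|\ge2$, the condition cannot be dropped. Indeed, let $F\in\DD_S$.
Near a vertex $\e_k$ we have $\nabla_{\w_i}F=o(x_i)$ for all $i\ne k$,
so the gradient and the Hessian of $F$ vanish at $\e_k$. The constant
path at $\e_k$ thus solves the martingale problem for every $b$.
\end{remark}

\subsection*{Behavior at the boundary}
For nonempty $B\subset S$, let $\Sigma_B$ be the face
$\{x\in\Sigma:x_i=0\text{ for }i\notin B\}$ and $\mathring\Sigma_B$
its relative interior. Let $\mathring\Sigma=\mathring\Sigma_S$, let
$V$ be the set of vertices, and let
$\sigma_i=\inf\{t\ge0:X_t(i)=0\}$.

\begin{theorem}\label{thabs}
Let $x\in\Sigma$ and let $i$ be an absorbing site. Then, $\PP_x$-almost
surely:
\begin{enumerate}
\item $X_t(i)=0$ for all $t\ge\sigma_i$;
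\item if $0<\sigma_i<\infty$ and $X_{\sigma_i}(k)=0$ for some
$k\ne i$, then $k$ is absorbing and $\sigma_k<\sigma_i$.
\end{enumerate}
Moreover, let $\Sigma_*$ be the face spanned by the reflecting sites,
or $\Sigma_*=V$ if there are none. The hitting time of $\Sigma_*$ has
bounded expectation.
\end{theorem}

After time $\sigma_i$, the process is the diffusion associated with
the trace model on $S\setminus\{i\}$; see Proposition \ref{abs}.

\begin{theorem}\label{threfl}
Assume that all sites are reflecting. The Dirichlet law $\mu$, with
density proportional to $\prod_ix_i^{-b_i}$, is invariant. For every
$x\in\Sigma$ and every nonempty $A\subsetneq S$,
\[
\PP_x\big[X_t\in\Sigma_{S\setminus A}\text{ for some }t>0\big]>0
\quad\Longleftrightarrow\quad \sum_{i\in A}(1-b_i)<2 .
\]
\end{theorem}

In particular, for constant $b$ with $1-2/(|S|-1)<b<1$, the whole mass
can gather on one site at exceptional times, although the stationary
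state has no condensate.

\smallskip\noindent{\bf Organization:}
Sections \ref{sec3} and \ref{sec4} introduce the test functions and a
local version of the martingale problem. Absorption is proved in
Section \ref{sec5}. Section \ref{sec6} treats the induction step away
from the vertices, and Section \ref{sec7} studies harmonic functions
near a vertex. The theorems are proved in Sections \ref{sec8} and
\ref{sec9}.

\section{The trace process and a norm map}\label{sec3}

Open sets are relatively open in $\Sigma$, and $\tau_U$ is the exit
time from $U$. Positive constants $c,C$ may change from line to line.
We write $x_A=(x_i)_{i\in A}$, $|x|_A=\sum_{i\in A}x_i$, and
\[
U_{B,\delta}=\{x:x_k>\delta\text{ for all }k\in B\},\qquad
O=\{x:x_i>0\text{ for all absorbing }i\}.
\]

\subsection{Three derived models}
Fix a nonempty set $B\subset S$ and let $A=S\setminus B$.

For $k\in B$, let $u_k=u^B_k\colon S\to[0,1]$ be equal to the
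indicator of $k$ on $B$ and satisfy $au_k=0$ on $A$. As in
\cite{BJL,BCL}, define a linear projection $\gamma_B$, which maps
$\Sigma$ onto $\Sigma_B$, by $\gamma_B(x)_k=u_k\cdot x$ for $k\in B$.
Set
\[
a^B_{jk}=(au_k)_j=u_j\cdot au_k,\qquad j,k\in B.
\]
This is the matrix associated with the trace on $B$ of the underlying
chain. We call $(B,a^B,b|_B)$ the \emph{trace model}, and mark its
objects with a superscript $B$. By \eqref{alg},
\begin{equation}\label{proj}
\gamma_B(\w_i)=0\ \ (i\in A),\qquad \gamma_B(\w_j)=\w^B_j\ \ (j\in B).
\end{equation}

To \emph{flatten} $B$ means to replace $b_k$ by $0$, and $\bar g_k(n)$
by $\ind\{n\ge1\}$, for all $k\in B$.

The \emph{lumped model} has the set of sites $A\cup\{0\}$. Its matrix
is obtained from $a$ by adding up the rows, and then the columns,
indexed by $B$. The sites of $A$ keep their parameters and rates,
while $b_0=0$ and $\bar g_0(n)=\ind\{n\ge1\}$. Let $p(x)=(x_A,|x|_B)$.
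Until a site of $B$ is emptied, $p$ maps the flattened zero-range
process to the lumped one.

\subsection{Test functions}
A function with the following properties was introduced in \cite{BJL};
see \cite[Lemma 5.1]{BCL}. We give a short construction.

\begin{lemma}\label{norm}
Let $\varnothing\ne A\subsetneq S$. There is a function $J=J_A$ on
$\R_+^A$, homogeneous of degree one and smooth away from $0$, such
that $c|x|_A\le J(x)\le C|x|_A$ and
\[
\nabla_{\w_i}J(x)=0\quad\text{if } i\in A,\ x\neq0,\ x_i\le c|x|_A .
\]
Here $\w_i$ is restricted to the coordinates in $A$.
\end{lemma}

\begin{proof}
The submatrix $a_{AA}$ has a nonnegative inverse $G$ with positive
diagonal. Up to the weights $m$, it is the Green function of the chain
killed on leaving $A$. Regard vectors as rows, and set
\[
\theta=(1,\dots,1)G,\qquad \xi_i=(xG)_i/\theta_i,\qquad
\xi_*=\max_{i\in A}\xi_i .
\]
Then $\xi_*$ is comparable to $|x|_A$. Since $-\w_i$ is the $i$-th row
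of $a_{AA}$, we have $\nabla_{\w_i}\xi_k=0$ for $k\ne i$. The
identities $x=(xG)a_{AA}$ and $(1,\dots,1)=\theta a_{AA}$ give
\[
a_{ii}\theta_i\xi_i=x_i+\sum_{k\in A\setminus\{i\}}|a_{ki}|\theta_k\xi_k
\le x_i+(a_{ii}\theta_i-1)\,\xi_* .
\]
Hence there are $c>0$ and $\alpha\in(0,1)$ such that
$\xi_i\le\alpha\xi_*$ whenever $x_i\le c|x|_A$.

Take a smooth $\chi$ which vanishes on $(-\infty,\alpha]$ and
satisfies $\chi(1)=1$ and $\chi'>0$ on $(\alpha,\infty)$. For $x\ne0$
define $J$ by $\sum_k\chi(\xi_k/J)=1$. Then
$\xi_*\le J\le\xi_*/\alpha$, and $J$ is smooth by the implicit
function theorem. The derivative $\partial J/\partial\xi_i$ is a
multiple of $\chi'(\xi_i/J)$, which vanishes if $\xi_i\le\alpha\xi_*$.
\end{proof}

For $x\in\Sigma$ we write $J_A(x)$ for $J_A(x_A)$. A smooth function
$F$ on an open set $U$ is \emph{admissible in $U$} if, for each $i$,
$\nabla_{\w_i}F$ vanishes in a neighborhood of $U\cap\{x_i=0\}$. The
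functions admissible in $\Sigma$ form an algebra $\KK\subset\DD_S$.

\begin{lemma}\label{cut}
If $U$ is open and $\Gamma\subset U$ is compact, there is
$\phi\in\KK$, with $0\le\phi\le1$, which equals $1$ near $\Gamma$ and
has compact support in $U$.
\end{lemma}

\begin{proof}
Let $z\in\Gamma\cap\mathring\Sigma_B$ and $A=S\setminus B$. Take a
smooth $\chi\colon\R_+\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$
on $[1,\infty)$. Set
\[
\phi_z(x)=\chi\big(J_A(x)/\epsilon\big)\,
\chi\big(\|\gamma_B(x)-z\|^2/\epsilon^2\big),
\]
omitting the first factor if $A$ is empty. This function equals $1$
near $z$. For small $\epsilon$ it is supported in $U\cap U_{B,\delta}$
for some $\delta>0$. It then belongs to $\KK$, by Lemma \ref{norm} and
\eqref{proj}. Take $\phi=1-\prod_z(1-\phi_z)$, the product being over
a suitable finite set.
\end{proof}

\section{A local martingale problem}\label{sec4}

\begin{definition}
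Let $U$ be open. A \emph{solution in $U$} is a probability measure on
$C(\R_+,\Sigma)$ under which $X$ is constant after $\tau_U$, the
process $M^F_{t\wedge\tau_U}$ is a martingale for all $F\in\KK$, and
\eqref{ns} holds with the integral restricted to $[0,\tau_U)$. We say
that \emph{uniqueness holds in $U$} if there is at most one solution
in $U$ from each starting point.
\end{definition}

A solution in $U$, stopped on leaving an open set $U'\subset U$, is a
solution in $U'$. We use the following standard facts; see
\cite[Sections 4.4--4.6]{EK} and \cite[Chapter 6]{SV}. Condition
\eqref{ns} fits that framework, since it says that
$\int_0^t\ind\{X_s(j)=0\}ds$ is a martingale.

\begin{enumerate}
\item[(S1)] Conditionally on the past at a finite stopping time, the
future of a solution in $U$ is almost surely a solution in $U$.
\item[(S2)] If uniqueness holds in each member of a family of open
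sets, it holds in their union.
\item[(S3)] If the starting point determines the one-dimensional
marginals of solutions in $U$, then uniqueness holds in $U$. If
solutions exist from every point and are unique, they form a
measurable strong Markov family.
\item[(S4)] Suppose that there is a unique solution in $\Sigma$ from
every point. A process which satisfies the defining conditions up to a
stopping time can then be continued, on a larger space, to a solution
in $\Sigma$. In particular, uniqueness holds in every open set.
\end{enumerate}

In $\mathring\Sigma$, a solution is a nondegenerate diffusion with
smooth coefficients. We use two classical properties of such a
diffusion in a connected open set \cite{B}. By the \emph{support
theorem}, it enters any nonempty open subset before any given positive
time, without leaving the set, with positive probability. Bounded
nonnegative functions with the mean value property for the diffusion
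killed at rate $\lambda\ge0$ are continuous and satisfy
\emph{Harnack's inequality} on compact subsets, uniformly for bounded
$\lambda$. By \eqref{ns}, a solution in $U$ which starts in $U\cap O$
enters $\mathring\Sigma$ immediately. More precisely, for almost every
$t$, $X_t\in\mathring\Sigma$ almost surely on
$\{t<\tau_{U\cap O}\}$.

Consider a solution in $U$ and functions $F,G$ admissible in
$U'\subset U$. By Lemma \ref{cut}, $M^F$ and $M^G$ are continuous
local martingales on $[0,\tau_{U'})$. Since $FG$ is also admissible,
\begin{equation}\label{br}
d\langle M^F,M^G\rangle_t=\nabla F\cdot(a+a^T)\nabla G\,(X_t)\,dt .
\end{equation}
If $\Gamma\subset U'$ is compact, the martingale property of a cutoff
function gives
\begin{equation}\label{exit}
\PP[\tau_{U'}\le t]\le C(\Gamma,U')\,t
\quad\text{for solutions starting in }\Gamma .
\end{equation}

\begin{lemma}\label{flat}
Let $U\subset O\cap U_{B,\delta}$ be open.
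\begin{enumerate}
\item Under a solution in $U$ there is a $T_\Sigma$-valued Brownian
motion $W$, with covariance $a+a^T$ and stopped at $\tau_U$, which is
a functional of $X$ and satisfies
$M^F_{t\wedge\tau_U}=\int_0^t\nabla F(X_s)\cdot dW_s$ for all
$F\in\KK$.
\item Solutions in $U$ are in one-to-one correspondence with solutions
in $U$ for the model in which $B$ is flattened. Corresponding laws are
equivalent on each bounded time interval.
\item Under a solution for the flattened model, $p(X)$ solves the
lumped problem up to $\tau_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(\phi_l)$ be a locally finite partition of unity of
$\mathring\Sigma$ by compactly supported functions. Let
$F_l\in C_c^\infty(\mathring\Sigma;\R^S)$ be the identity near the
support of $\phi_l$. Set
$W_t=\sum_l\int_0^{t\wedge\tau_U}\phi_l(X_s)\,dM^{F_l}_s$. By
\eqref{br}, the series converges in $L^2$. Since $U\subset O$, the
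process spends no time on the boundary before $\tau_U$. Hence
\eqref{br} shows that $W$ has the stated bracket, and that
$M^F_{\cdot\wedge\tau_U}-\int\nabla F\cdot dW$ has bracket zero.

(2) The field $\boldsymbol v(x)=\sum_{k\in B}b_k\w_k/x_k\in T_\Sigma$
is bounded on $U$. The Girsanov transformation by the stochastic
exponential of $-\int(a+a^T)^{-1}\boldsymbol v(X)\cdot dW$ removes the
term $\nabla_{\boldsymbol v}$ from $\LL$ and preserves \eqref{ns}. The
Brownian motion attached by (1) to the new law is
$W+\int_0^{\cdot\wedge\tau_U}\boldsymbol v(X_s)ds$. The transformation
with the opposite sign is therefore the inverse.

(3) Let $\hat F$ be a test function and $\hat\LL$ the operator of the
lumped model. Then $\hat F\circ p$ is admissible in $U_{B,\delta}$,
and the flattened operator maps it to $(\hat\LL\hat F)\circ p$.
\end{proof}

The next result is essentially contained in \cite[Section 7]{BJL}. We
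include a proof because our parameters are arbitrary.

\begin{proposition}\label{tight}
For arbitrary initial laws, the rescaled zero-range processes are
tight. Every limit point is carried by continuous paths and solves the
$(\LL,\DD_S)$-martingale problem.
\end{proposition}

\begin{proof}
Let $\varepsilon_i=\bar g_i-1$ and $F\in\DD_S$. As $\sum_i\w_i=0$, the
first-order term in the Taylor expansion of $\mathcal L_NF$ is
$\sum_iNx_i\,\varepsilon_i(Nx_i)\,\psi_i^F(x)$. It converges uniformly
to $\sum_ib_i\psi^F_i$, by \eqref{rates} and because $\psi_i^F$ is
continuous and vanishes on $\{x_i=0\}$. Thus, uniformly on $\Sigma_N$,
\begin{equation}\label{taylor}
\mathcal L_NF(x)=\LL F(x)+\sum_i\varepsilon_i(Nx_i)F_i(x)+o(1),\qquad
F_i=\frac12\sum_{j\ne i}|a_{ij}|\nabla^2_{\e_j-\e_i}F .
\end{equation}
In particular, $\mathcal L_NF$ is uniformly bounded. The algebra $\KK$
is dense in $C(\Sigma)$ by Lemma \ref{cut}, so tightness follows from
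\cite[Theorems 3.9.1 and 3.9.4]{EK}. Limit paths are continuous
because the jumps are of order $1/N$.

The processes $\Lambda_i^N(t)=\int_0^t\varepsilon_i(NX_s(i))\,ds$ are
uniformly Lipschitz. Let $(X,\Lambda)$ be a joint limit point. Before
the limit, $X_t-X_0-N\sum_i\Lambda^N_i(t)\w_i$ is a martingale with
variance $O(t)$. Hence $\sum_i\Lambda_i\w_i=0$, and all the
$\Lambda_i$ are equal. Moreover, $\Lambda_k$ is constant near any time
at which $X(k)>0$, and at every time there is such a site $k$.
Therefore $\Lambda=0$. Approximating $F_i(X_\cdot)$ by step functions,
we get $\int_0^tF_i(X_s)\,d\Lambda_i^N(s)\to0$ in $L^1$. By
\eqref{taylor}, the martingale property passes to the limit.
\end{proof}

\section{Absorption at the boundary}\label{sec5}

In this section $A$ and $B$ are nonempty and partition $S$. An
\emph{$r$-crossing} is a passage of $J_A(X)$ from $0$ to $r$. Each
crossing starts at the first zero of $J_A(X)$ after the end of the
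previous one.

\begin{lemma}\label{count}
Consider a solution in $U\subset U_{B,\delta}$. Let $\mathcal N_r$ be
the number of $r$-crossings completed by time $T$. For $r\le1$,
\[
r^2\,\EE[\mathcal N_r]\le
C\,\EE\int_0^{T\wedge\tau_U}\ind\{0<J_A(X_t)\le r\}\,dt .
\]
In particular, $\EE[\mathcal N_r]=o(r^{-2})$ as $r\to0$.
\end{lemma}

\begin{proof}
Let $F=r^2[1-\chi(J_A/r)]$, with $\chi$ as in Lemma \ref{cut}. This
function is admissible in $U_{B,\delta}$. Its derivatives vanish
outside $\{r/2\le J_A\le r\}$, its gradient is $O(r)$, and its Hessian
is $O(1)$. For $i\in A$, $\nabla_{\w_i}F$ vanishes unless $x_i\ge cr$.
Hence $|\LL F|\le C\,\ind\{0<J_A\le r\}$ on $U_{B,\delta}$. Now sum
the increments of $M^F$ over the crossings, up to time
$T\wedge\tau_U$. The sum has mean zero. The increment of $F(X)$ is
$r^2$ over a completed crossing, and it is nonnegative over an
incomplete one.
\end{proof}

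Let $i\in A$ be absorbing. Set $f=u_i^{B\cup\{i\}}$ and
$\ell(x)=f\cdot x$, so that $x_i\le\ell(x)\le|x|_A$. By \eqref{alg},
$\alpha:=f\cdot af=(af)_i$ is positive, and $\nabla_{\w_j}\ell=0$ for
all $j\in A\setminus\{i\}$. Thus $\ell$ is admissible in
$U_{B,\delta}\cap\{x_i>0\}$. In this set, for some $C_0=C_0(\delta)$,
\begin{equation}\label{ell}
\LL\ell\le-\frac{b_i\alpha}{x_i}+C_0\le-\frac{\alpha}{\ell}+C_0,
\qquad d\langle M^\ell\rangle_t=2\alpha\,dt .
\end{equation}

\begin{proposition}\label{abs}
Under any solution in an open set $U$, an absorbing site which is
empty remains empty. If the solution starts in $\Sigma_{S'}$, where
all sites of $S\setminus S'$ are absorbing, it is a solution in
$U\cap\Sigma_{S'}$ for the trace model on $S'$.
\end{proposition}

\begin{proof}
Suppose that an absorbing site $i$ is refilled. There are then $s<t$
with $X_s(i)=0$ and $X(i)>0$ on $(s,t]$. Let $A$ be the set of sites
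which are empty at time $s$. After decreasing $t$, the path stays in
$U\cap U_{B,\delta}$ during $[s_0,t]$, for some rational $s_0\le s$
and $\delta>0$. By (S1), it is therefore enough to fix $A\ni i$,
$\delta$, $\epsilon$, $T$ and a solution in $U\subset U_{B,\delta}$,
and to show that the following event $E$ is negligible: there are
$s<t<T\wedge\tau_U$ such that
\[
J_A(X_s)=0,\qquad X(i)>0\text{ on }(s,t],\qquad X_t(i)\ge\epsilon .
\]

Let $\varphi(y)=\int_0^yv\,e^{-C_0v/\alpha}dv$. By \eqref{ell}, in
$U\cap\{x_i>0\}$,
\[
\LL(\varphi\circ\ell)\le
\alpha\big[\varphi''(\ell)-\varphi'(\ell)/\ell\big]+C_0\varphi'(\ell)=0 .
\]
Hence $\varphi(\ell(X))$ is a bounded supermartingale until the exit
from this set. From a point where $J_A=r$, the probability that $X(i)$
reaches $\epsilon$ before this exit is thus at most
$\varphi(Cr)/\varphi(\epsilon)\le Cr^2$. On $E$, for small $r$, this
happens after the end of one of the $r$-crossings. By (S1) and Lemma
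\ref{count}, $\PP[E]\le Cr^2\,\EE[\mathcal N_r]\to0$.

For the second assertion, let $G\in\KK^{S'}$. By \eqref{proj} and the
definition of $a^{S'}$, the function $G\circ\gamma_{S'}$ is admissible
in a neighborhood of $\Sigma_{S'}$, and
$\LL(G\circ\gamma_{S'})=\LL^{S'}G$ on $\Sigma_{S'}$.
\end{proof}

\begin{lemma}\label{kill}
Let $U$ be open, $z\in U$ and $t>0$, and let $i$ be an absorbing site
with $z_i=0$. Then $\PP[\sigma_i<t\wedge\tau_U]\to1$ as $x\to z$,
uniformly over the solutions in $U$ starting at $x$.
\end{lemma}

\begin{proof}
Let $z\in\mathring\Sigma_B$. We may assume that
$U\subset U_{B,\delta}$. By \eqref{ell}, up to time
$\sigma_i\wedge\tau_U$ we have
$0\le\ell(X_s)\le\ell(x)+M^\ell_s+C_0s$, and $M^\ell$ is a Brownian
motion with variance $2\alpha$. Since $\ell(x)\to0$, it follows that
$\PP[\sigma_i\wedge\tau_U\ge s]\to0$ for each $s>0$. To conclude, use
\eqref{exit} and let $s\to0$.
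\end{proof}

\section{Away from the vertices}\label{sec6}

We prove Theorem \ref{main} by induction on $|S|$, with uniqueness in
the stronger sense of uniqueness in $\Sigma$. The case of one site is
trivial. \emph{Until the end of Section \ref{sec8}, we fix $n\ge2$,
assume the theorem for all models and rates with fewer than $n$ sites,
and consider models with at most $n$ sites.}

\begin{lemma}\label{red}
Let $U$ be open. If uniqueness holds in $U\cap O$, it holds in $U$.
\end{lemma}

\begin{proof}
At time $\tau_{U\cap O}$, either the solution has stopped or an
absorbing site $i$ is empty. In the second case, by Proposition
\ref{abs}, the future is a solution in $U\cap\Sigma_{S\setminus\{i\}}$
for the trace model. Its law is determined, by the induction
hypothesis and (S4).
\end{proof}

\begin{proposition}\label{uoff}
Uniqueness holds in every open set $U\subset\Sigma\setminus V$.
\end{proposition}

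\begin{proof}
By Lemma \ref{red} and (S2), we may assume that
$U\subset U_{B,\delta}$, where $|B|\ge2$ and $B$ contains all the
absorbing sites. By Lemma \ref{flat}, we may assume that $B$ is
flattened. Let $X$ be a solution in $U$ starting at $x$, and $W$ its
Brownian motion. Up to $\tau_U$, the process $\hat X=p(X)$ solves the
lumped problem, and its Brownian motion is $\hat W=p(W)$. By linear
regression, write $W=\Pi\hat W+W^\perp$, where $\Pi$ is a
deterministic matrix and $\langle W^\perp,\hat W\rangle=0$.

The lumped model has fewer than $n$ sites, all reflecting. Continue
$\hat X$ after $\tau_U$ by (S4), and continue $W^\perp$ by an
independent Brownian motion with the same covariance. Then $W^\perp$
is orthogonal to all the martingales of the lumped problem. Let
$\vartheta$ be a bounded deterministic function of time with compact
support. If the measure is weighted by the stochastic exponential of
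$\int\vartheta\cdot dW^\perp$, then $\hat X$ is still a solution, so
its law is unchanged. These exponentials are total among the square
integrable functionals of $W^\perp$. Hence $\hat X$ and $W^\perp$ are
independent, and their joint law is determined by $x$. Since $\hat W$
is a functional of $\hat X$, the law of $(\hat X,\Pi\hat W+W^\perp)$
is determined as well.

By \eqref{proj}, the coordinates of $\gamma_B$ are admissible in $U$
and are annihilated by $\LL$. Thus
$\gamma_B(X_t)=\gamma_B(x)+\gamma_B(W_t)$ up to $\tau_U$. Finally,
every $y\in\Sigma$ is recovered linearly from $(p(y),\gamma_B(y))$. So
$X$ is a fixed affine image of $(\hat X,\Pi\hat W+W^\perp)$, stopped
on leaving $U$.
\end{proof}

We turn to condition \eqref{ns} for limit points. For a closed set
$\Gamma$ and an open set $U$, consider the property
\begin{equation}\label{avoid}
\lim_{\epsilon\to0}\limsup_{N\to\infty}\sup_{x\in\Sigma_N}
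\EE^N_x\int_0^{T\wedge\tau_U}
\ind\{\operatorname{dist}(X_t,\Gamma)<\epsilon\}\,dt=0
\quad\text{for all }T>0 .
\end{equation}

\begin{lemma}\label{transfer}
Let $U=U_{B,\delta}$. If \eqref{avoid} holds when $B$ is flattened,
then every limit point of the original processes spends zero time in
$\Gamma\cap U$.
\end{lemma}

\begin{proof}
Let $q$ and $\tilde q$ be the jump rates of the original and of the
flattened rescaled process. In $U$ we have $\tilde q=O(N^2)$ and
$q/\tilde q=1+O(1/N)$, so that
$\sum_y(q(x,y)-\tilde q(x,y))^2/\tilde q(x,y)\le C$. On
$[0,T\wedge\tau_U]$, the density of the original law with respect to
the flattened one therefore has second moment at most $e^{CT}$. By the
Schwarz inequality, \eqref{avoid} holds for the original processes.

Let $\PP$ be a limit point. The Markov property at time $s$, the
portmanteau theorem and Fatou's lemma give
\[
\int_s^{s+T}\PP\big[X_t\in\Gamma,\ X([s,t])\subset U\big]\,dt=0 .
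\]
If $t>0$ and $X_t\in U$, then $X([s,t])\subset U$ for some rational
$s<t$. This proves the lemma.
\end{proof}

\begin{proposition}\label{zoff}
For each reflecting site $j$, every limit point spends zero time in
$\{x_j=0\}\setminus V$.
\end{proposition}

\begin{proof}
This set is covered by countably many sets $U_{B,\delta}$ with
$|B|\ge2$ and $j\notin B$. By Lemma \ref{transfer}, it suffices to
prove \eqref{avoid} for the lumped processes, with $\Gamma=\{x_j=0\}$
and $U$ the whole simplex. If it failed, there would be
$\epsilon_l\to0$, $N_l\to\infty$ and $x_l\to x$ along which the
expectations exceed some $c>0$. By the induction hypothesis, the laws
converge to a non-sticky solution. Under this solution,
$\EE\int_0^T\ind\{X_t(j)\le\epsilon\}dt\ge c$ for all $\epsilon>0$,
which contradicts \eqref{ns}.
\end{proof}

\begin{corollary}\label{lsc}
Let $U\subset\Sigma\setminus V$ be open. From each $x\in U$ there is a
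unique solution in $U$. It is obtained by stopping any limit point of
$\PP^N_{x_N}$, $x_N\to x$. If $G$ is open and $t\le\infty$, the
probability that this solution enters $G$ before $t\wedge\tau_U$ is
lower semicontinuous in $x$.
\end{corollary}

\begin{proof}
The first two assertions follow from Propositions \ref{tight},
\ref{uoff} and \ref{zoff}. Let $x_l\to x$, and choose a limit point
starting at each $x_l$. By a diagonal argument, every subsequence of
these measures has a further subsequence which converges to a limit
point starting at $x$. The event in question is open in
$C(\R_+,\Sigma)$, and the last assertion follows.
\end{proof}

\section{Harmonic functions near a vertex}\label{sec7}

In this section $S=A\cup\{0\}$ and $b_0=0$. We identify $x$ with $x_A$
and write $|x|=|x|_A$, so that the vertex $\e_0$ is the origin. Let
$T_r$ be the hitting time of $\{|x|=r\}$, and let $D=\{0<|x|<1/2\}$.
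Denote by $\QQ_x$ the solution in $D$ starting at $x$, and also the
corresponding expectation.

Since $b_0=0$, the operator $\LL$ is homogeneous of degree $-2$.
Proposition \ref{uoff} then yields the \emph{scaling property}: for
$0<s\le1$, the law of $(sX_{t/s^2})_{t\ge0}$ under $\QQ_x$ is
$\QQ_{sx}$ stopped at $T_{s/2}$.

For $\lambda\ge0$ and $r\le1/2$, let $\HH^\lambda_r$ be the space of
functions
\[
u(x)=\QQ_x\big[e^{-\lambda T_r}\varphi(X_{T_r});\,T_r<T_0\big],
\qquad 0<|x|\le r,
\]
with $\varphi$ bounded and measurable. By the strong Markov property,
such a function restricts to an element of $\HH^\lambda_{r'}$ for
$r'<r$. An inequality between elements of $\HH_r^\lambda$ which holds
on $\{|x|=r\}$ holds on $\{0<|x|\le r\}$. Set
\[
h_\lambda(x)=\QQ_x\big[e^{-\lambda T_{1/2}};\,T_{1/2}<T_0\big],
\qquad h=h_0 .
\]
For the rest of the section, assume that $A$ contains a reflecting
site. Fix $z\in\R_+^A$ with $|z|=1$ whose positive coordinates are
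exactly the reflecting sites of $A$.

\begin{lemma}\label{two}
Fix $\lambda\ge0$. The following bounds hold for all $r\le1/4$ and all
nonnegative $u\in\HH^\lambda_{2r}$, with constants independent of $r$
and $u$.
\begin{enumerate}
\item $u(x)\ge c_0\,u(rz)$ for $r/2\le|x|\le r$, where $c_0>0$.
\item If all sites are reflecting, then for every $\epsilon>0$,
\[
\sup_{|x|=r}u(x)\le C_\epsilon\,u(rz)+\epsilon\sup_{|x|=2r}u(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling it suffices to take $r=1/4$, because the constants obtained
below are uniform over killing rates in $[0,\lambda]$.

(1) Let $\Sigma'$ be the face on which all absorbing sites are empty.
By Proposition \ref{abs} and Harnack's inequality for the trace model,
$u\ge c\,u(rz)$ on $G_0\cap\Sigma'$, where $G_0$ is a small ball
around $rz$. By Lemma \ref{kill} and Proposition \ref{abs}, there is
an open neighborhood $G$ of $rz$ from which the process reaches
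$G_0\cap\Sigma'$ before time $1$ with probability at least $1/2$.
Hence $u\ge c\,u(rz)$ on $G$.

Let $x\in D$, and let $S'$ consist of the reflecting sites and of the
sites occupied in $x$. The process enters $\mathring\Sigma_{S'}\cap D$
immediately. This set is convex and has $rz$ in its closure, so it
meets $G$. By the support theorem for the trace model on $S'$, the
process enters $G$ before time $1$ with positive probability. By
Corollary \ref{lsc}, this probability is bounded below on the compact
set $\{r/2\le|x|\le r\}$. This proves (1).

(2) Let $G_l=\{x:|x|<3/8,\ \min_{i\in A}x_i>1/l\}$. For $|x|=1/4$, the
probability of entering $G_l$ before $\tau_D$ is lower semicontinuous
in $x$ and increases to $1$ with $l$. By compactness, for some $l$ it
exceeds $1-\epsilon$ at all these points. Then
$u(x)\le\sup_{G_l}u+\epsilon\sup u$, and
$\sup_{G_l}u\le C_\epsilon u(rz)$ by Harnack's inequality.
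\end{proof}

\begin{lemma}\label{ratio}
Assume that all sites are reflecting, and fix $\lambda\ge0$. Then
\begin{equation}\label{harn}
\sup_{0<|x|\le2^{-k}}h_\lambda(x)\le C\,h_\lambda(2^{-k}z),\qquad k\ge2 .
\end{equation}
Moreover, for every $r$ and every $u\in\HH^\lambda_r$, the ratio
$u(x)/h_\lambda(x)$ has a finite limit as $x\to0$.
\end{lemma}

\begin{proof}
Let $\bar s_k$ be the supremum in \eqref{harn} and
$s_k=h_\lambda(2^{-k}z)$. The support theorem gives $s_2>0$, and Lemma
\ref{two}(1) gives $s_{k+1}\ge c_0s_k$. By Lemma \ref{two}(2) with
$\epsilon=c_0/2$,
\[
\frac{\bar s_{k+1}}{s_{k+1}}\le C+\frac12\,\frac{\bar s_k}{s_k}.
\]
This proves \eqref{harn}.

For large $k$, let $\alpha_k$ and $\beta_k$ be the infimum and the
supremum of $u/h_\lambda$ on $\{0<|x|\le2^{-k}\}$. They are finite,
because $h_\lambda$ is bounded below on $\{|x|=2^{-k}\}$. The
functions $u-\alpha_kh_\lambda$ and $\beta_kh_\lambda-u$ are
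nonnegative elements of $\HH^\lambda_{2^{-k}}$. One of them, say $v$,
satisfies $v(2^{-k-1}z)\ge(\beta_k-\alpha_k)s_{k+1}/2$. By Lemma
\ref{two}(1) and \eqref{harn}, $v\ge c(\beta_k-\alpha_k)h_\lambda$ on
$\{|x|=2^{-k-1}\}$, and hence on $\{0<|x|\le2^{-k-1}\}$. Therefore
$\beta_{k+1}-\alpha_{k+1}\le(1-c)(\beta_k-\alpha_k)$.
\end{proof}

The next result is the step which uses the condition $b_i<1$
quantitatively.

\begin{proposition}\label{dich}
Assume that all sites are reflecting, and let
$d=\sum_{i\in A}(1-b_i)>0$. One of the following alternatives holds.
\begin{enumerate}
\item[(i)] $h=1$ on $D$.
\item[(ii)] $\QQ_x[T_0<\infty]>0$ for all $x\in D\cap\mathring\Sigma$,
$d<2$, and $\sup_{0<|x|\le r}h(x)\ge c\,r^{2-d}$ for $r\le1/4$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a stationary solution.}
This step applies to any model whose sites are all reflecting. The
rates $\bar g_i(k)=k/(k-b_i)$, $k\ge1$, satisfy \eqref{rates}. The
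corresponding zero-range process has the product stationary state
proportional to
\[
\prod_i\prod_{k=1}^{\eta_i}\frac1{\bar g_i(k)}
=\prod_i\frac{\Gamma(\eta_i+1-b_i)}{\Gamma(1-b_i)\,\eta_i!}.
\]
This is the mixture of multinomial laws over the Dirichlet law $\mu$,
so $\eta/N$ converges in law to $\mu$. By Proposition \ref{tight}, the
stationary processes have a limit point $\PP_*$ which solves the
martingale problem. It is stationary with marginal $\mu$, and it
satisfies \eqref{ns} because $\mu$ does not charge the boundary.

In the present setting $b_0=0$, so that $\mu(|x|\le r)=r^d$.

\smallskip
\emph{Step 2: suppose that $\QQ_x[T_0<\infty]=0$ for all $x\in D$.}
By L\'evy's zero-one law, $h(X_l)\to0$ along the integers $l$, almost
surely on $\{T_{1/2}=\infty\}$. On the other hand, $h$ is continuous
and positive on $D\cap\mathring\Sigma$. By Poincar\'e's recurrence
theorem, $\PP_*$-almost every path returns to every neighborhood of
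its starting point at infinitely many integer times. Hence
$\QQ_x[T_{1/2}=\infty]=0$ for $\mu$-almost every $x\in D$. By
continuity, $h=1$ on $D\cap\mathring\Sigma$. Since the process enters
$\mathring\Sigma$ immediately, (i) holds.

\smallskip
\emph{Step 3: suppose that $\QQ_x[T_0<\infty]>0$ for some $x\in D$.}
The same is then true at some point of $D\cap\mathring\Sigma$, and, by
Harnack's inequality, at all of them.

We claim that $h(x)\to0$ as $x\to0$. Otherwise, by \eqref{harn} and
Lemma \ref{two}(1), $h\ge c$ on $\{0<|x|\le1/4\}$. For small $r$ this
gives $h(x)\ge\QQ_x[T_{1/2}<T_r]+c\,\QQ_x[T_r<T_{1/2}]$. Letting
$r\to0$, we obtain $h(x)\ge h(x)+c\,\QQ_x[T_0<\infty]$, a
contradiction.

Stop $\PP_*$ on leaving $\{|x|<1/2\}$. With positive probability the
stopped process hits the origin, where it spends no time. There are
thus $T$ and $r_0\in(0,1/2)$ such that, with probability $c>0$, it
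goes from the origin to $\{|x|=r_0\}$ before time $T$. On this event,
for small $r$, some $r$-crossing is followed by a visit to
$\{|x|=r_0\}$ before the next visit to the origin. By Lemma
\ref{count} and stationarity, $\EE_*[\mathcal N_r]\le Cr^{d-2}$. By
scaling, $\QQ_x[T_{r_0}<T_0]=h(x/(2r_0))$. Therefore
\[
c\le\EE_*[\mathcal N_r]\sup_{J_A(x)=r}\QQ_x[T_{r_0}<T_0]
\le C\,r^{d-2}\sup_{0<|x|\le Cr}h(x).
\]
This is the lower bound in (ii). Since $h\to0$ at the origin, it also
shows that $d<2$.
\end{proof}

\begin{corollary}\label{esc}
If $A$ contains a reflecting site, there is $\kappa\in[0,2)$ such that
\begin{equation}\label{kappa}
h(x)\ge c\,|x|^\kappa\quad\text{for }0<|x|\le1/4 .
\end{equation}
\end{corollary}

\begin{proof}
On the face where all absorbing sites are empty, $h$ coincides with
the corresponding function of the trace model, by Proposition
\ref{abs}. Proposition \ref{dich} and \eqref{harn}, applied to that
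model, give $h(2^{-k}z)\ge c\,2^{-k\kappa}$ for some
$\kappa\in[0,2)$. Now apply Lemma \ref{two}(1) to the original model.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec8}

\subsection*{Existence of a solution}
We keep the setting of Section \ref{sec7}. A trial to move the
particle system from distance $R$ to distance $KR$ from the vertex
succeeds with probability at least of order $K^{-\kappa}$, while the
time scale is multiplied by $K^2$. Since $\kappa<2$, the small scales
contribute little time. The next lemma makes this precise.

\begin{lemma}\label{occ}
Assume \eqref{kappa} and $\bar g_0(k)=\ind\{k\ge1\}$. Let
$U=\{|x|<1/2\}$. For each $\beta\in(0,2-\kappa)$ there is $C$ such
that
\[
\limsup_{N\to\infty}\sup_{x\in\Sigma_N}
\EE^N_x\int_0^{\tau_U}\ind\{|X_t|\le\epsilon\}\,dt\le C\epsilon^\beta,
\qquad\epsilon>0 .
\]
\end{lemma}

\begin{proof}
Until site $0$ is emptied, the unscaled configuration on $A$ is an
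irreducible Markov chain $\zeta$ on $\mathbb N^A$ which does not
depend on $N$. Let $H_R=\inf\{t:|\zeta_t|\ge R\}$. By \eqref{kappa},
we can fix an integer $K\ge2$ such that
\[
\inf\big\{h(x):1/(4K)\le|x|\le1/4\big\}>1/q,
\qquad\text{where }q=K^{2-\beta}.
\]

We claim that there is an integer $L\ge2$ such that, for all integers
$R\ge L$ and all initial states with $R\le|\zeta_0|\le KR$,
\begin{equation}\label{trial}
P\big[H_{KR}\le LR^2\text{ and }|\zeta_t|>R/L
\text{ for all }t\le H_{KR}\big]\ge1/q .
\end{equation}
Otherwise, \eqref{trial} fails along a sequence $L_l\to\infty$,
$R_l\ge L_l$. Take $N_l=4KR_l$. Along a subsequence, the rescaled
processes converge to a limit point which starts at some $x$ with
$1/(4K)\le|x|\le1/4$. Stopped at $\tau_D$, this limit is $\QQ_x$, by
Corollary \ref{lsc}. As $h(x)>1/q$, there are $t,\delta>0$ such that,
with probability larger than $1/q$, it enters $\{|y|>1/4\}$ before
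time $t$ and before leaving $\{|y|>\delta\}$. This event is open, so
\eqref{trial} holds for large $l$. This contradiction proves the
claim.

Fix $\rho\ge1$ and let
$\Phi(R)=\sup_{\zeta_0}E\int_0^{H_R}\ind\{|\zeta_t|\le\rho\}\,dt$.
Split $[0,H_{KR}]$ into trials. In each trial we first wait until
$|\zeta|\ge R$. We then run the chain until it reaches $|\zeta|=KR$,
or $|\zeta|\le R/L$, or a time $LR^2$ has elapsed. By \eqref{trial},
the expected number of trials is at most $q$. The second part of a
trial contributes to the integral only if $R\le L\rho$. Hence
\[
\Phi(KR)\le q\,\big[\Phi(R)+LR^2\,\ind\{R\le L\rho\}\big],\qquad R\ge L.
\]
Since $\Phi(L)\le\sup_{\zeta_0}E[H_L]<\infty$ and $K^2/q=K^\beta$,
iteration gives
\[
\Phi(LK^j)\le q^j\Big[\Phi(L)+L^3\sum_{l\ge0:\,K^l\le\rho}K^{\beta l}\Big]
\le C\,q^j\rho^\beta .
\]
By monotonicity, $\Phi(R)\le CR^{2-\beta}\rho^\beta$ for all $R\ge1$.
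Take $R=\lceil N/2\rceil$ and $\rho=\epsilon N$, and divide by $N^2$.
\end{proof}

\begin{proposition}\label{exist}
For every model with $n$ sites, every limit point of the rescaled
zero-range processes is a non-sticky solution of the
$(\LL,\DD_S)$-martingale problem.
\end{proposition}

\begin{proof}
By Propositions \ref{tight} and \ref{zoff}, it remains to show that no
time is spent at a vertex at which some reflecting site is empty. Call
$0$ the site occupied at this vertex, and flatten $\{0\}$. By
Corollary \ref{esc} and Lemma \ref{occ}, property \eqref{avoid} holds
with $\Gamma=\{\e_0\}$ and $U=U_{\{0\},1/2}$. Now apply Lemma
\ref{transfer}.
\end{proof}

\subsection*{Uniqueness}

\begin{proposition}\label{uniq}
For every model with $n$ sites, uniqueness holds in $\Sigma$.
\end{proposition}

\begin{proof}
By Lemma \ref{red}, (S2) and Proposition \ref{uoff}, it suffices to
prove uniqueness in $U=\{x_0>1/2\}$ for each vertex $\e_0\in O$. All
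sites other than $0$ are then reflecting, and $U\subset O$. By Lemma
\ref{flat}, we may assume that $b_0=0$. We are thus in the setting of
Lemma \ref{ratio}.

Let $\PP$ be a solution in $U$ starting at the origin, and fix
$\lambda>0$. For a bounded measurable function $f$ which vanishes near
the origin, set
\[
I(f)=\EE\int_0^\infty e^{-\lambda t}f(X_t)\,dt,\qquad
Gf(x)=\QQ_x\Big[\int_0^\infty e^{-\lambda t}f(X_t)\,dt\Big].
\]
Let $r$ be so small that $f=0$ on $\{|x|\le r\}$. Then
$Gf\in\HH^\lambda_r$. Let $t_1<t_2<\cdots$ be the successive times at
which $|X|$ reaches $r$ after a visit to the origin, and define
\[
\nu_r=\sum_l\EE\big[e^{-\lambda t_l};\,t_l<\infty,\ X_{t_l}\in\cdot\,\big].
\]
From $t_l$ until its next visit to the origin, the process is a
solution in $D$. Outside these time intervals, $f(X)=0$. Hence
$I(f)=\int Gf\,d\nu_r$.

For $f=\lambda\ind\{|x|=1/2\}$ we have $Gf=h_\lambda$. Thus
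$\int h_\lambda\,d\nu_r=\theta$, where
$\theta=\EE[e^{-\lambda T_{1/2}}]$ does not depend on $r$. Since
$\nu_r$ is carried by $\{|x|=r\}$, letting $r\to0$ and using Lemma
\ref{ratio} gives
\[
I(f)=\theta\,\Lambda(f),\qquad\text{where}\quad
\Lambda(f)=\lim_{x\to0}\frac{Gf(x)}{h_\lambda(x)} .
\]
The functional $\Lambda$ does not depend on $\PP$. Because no time is
spent at the origin,
$\theta\,\Lambda(\ind\{|x|>\epsilon\})\to1/\lambda$ as $\epsilon\to0$.
This determines $\theta$, and therefore $I$.

For a solution in $U$ starting at $x\ne0$, the same Laplace transform
equals $Gf(x)+\QQ_x[e^{-\lambda T_0}]\,I(f)$, by (S1). Since paths are
continuous, the starting point determines the one-dimensional
marginals. Uniqueness follows from (S3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A non-sticky solution of the $(\LL,\DD_S)$-martingale problem is a
solution in $\Sigma$. Existence, uniqueness and convergence therefore
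follow from Propositions \ref{tight}, \ref{exist} and \ref{uniq}. The
strong Markov property follows from (S3). Since convergence holds for
every sequence $x_N\to x$, a diagonal argument shows that
$x\mapsto\PP_x$ is continuous. This completes the induction.
\end{proof}

\section{Proofs of Theorems \ref{thabs} and \ref{threfl}}\label{sec9}

The results of Sections \ref{sec6}--\ref{sec8} now hold for every
model.

\begin{proof}[Proof of Theorem \ref{thabs}]
Assertion (1) is Proposition \ref{abs}. For (2), by that proposition
and the strong Markov property, it suffices to start from $x\in O$ and
to show that only one coordinate vanishes at time $\sigma=\tau_O$.

Fix a set $A\subsetneq S$ with $|A|\ge2$ which contains an absorbing
site, and let $B=S\setminus A$. We have to show that the event
$\{\sigma<\infty,\ X_\sigma\in\mathring\Sigma_B\}$ is negligible. On
this event, the path stays in some $O\cap U_{B,\delta}$ from a
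rational time until $\sigma$. By Lemma \ref{flat} and (S4), it is thus
enough to prove, for the lumped model, that
\begin{equation}\label{one}
\PP_x[\sigma=T_0<\infty]=0,\qquad x\in O .
\end{equation}

Let $r=1/4$ and $\pi(x)=\QQ_x[\sigma<T_{r/2}\wedge T_{2r}]$. By Lemma
\ref{kill}, $\pi\ge1/2$ on an open neighborhood $G$ of
$\{|x|=r\}\setminus O$. The latter set is nonempty because $|A|\ge2$.
From a point of $\{|x|=r\}\cap O$, the process enters
$\mathring\Sigma$ immediately. By the support theorem, it then reaches
$G$ before $T_{r/2}\wedge T_{2r}$ with positive probability. By
Corollary \ref{lsc} and compactness, $\pi\ge c>0$ on $\{|x|=r\}$. By
scaling, the same bound holds for every $r\le1/4$. Consequently, for
large $k$, the events $E_k=\{T_{2^{-k}}<\infty,\ T_{2^{-k}}\le\sigma\}$
satisfy $\PP_x[E_{k+1}]\le(1-c)\,\PP_x[E_k]$. They all contain the
event in \eqref{one}, which proves (2).

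We turn to the last assertion. By Lemma \ref{kill} and (1), there is
an open neighborhood of $\Sigma_*$ from which $\Sigma_*$ is reached
before time $1$ with probability at least $1/2$. As in the proof of
Lemma \ref{two}(1), from any point this neighborhood is entered before
time $1$ with positive probability. The probability is bounded below,
by the continuity of $x\mapsto\PP_x$ and compactness. The Markov
property concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threfl}]
By uniqueness, the stationary solution built in Step 1 of Proposition
\ref{dich} is $\int\PP_x\,\mu(dx)$. Hence $\mu$ is invariant.

Next we show that alternative (i) of Proposition \ref{dich} implies
$d\ge2$. In that case \eqref{kappa} holds with $\kappa=0$. By Lemma
\ref{occ} and Theorem \ref{main}, for every $\beta\in(0,2)$,
\[
\sup_{|x|\le1/4}\EE_x\int_0^{T_{1/2}}\ind\{|X_t|<\epsilon\}\,dt
\le C\epsilon^\beta .
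\]
By \eqref{exit}, the number of passages from $\{|x|\le1/4\}$ to
$\{|x|=1/2\}$ begun before time $1$ has bounded expectation. Applying
these bounds to the stationary process gives
$\epsilon^d=\mu(|x|<\epsilon)\le C\epsilon^\beta$. So $d\ge2$. Thus
(i) holds if $d\ge2$, and (ii) holds if $d<2$.

Return to the given model, and write $d_A=\sum_{i\in A}(1-b_i)$. Assume
that $d_A\ge2$. A visit to $\Sigma_{S\setminus A}$ at a time $t>0$ is
a visit to $\mathring\Sigma_B$, where $B=S\setminus A'$ for some
$A'\supset A$, and $d_{A'}\ge2$. Fix a countable dense set of times
$s$ at which $X_s\in\mathring\Sigma$ almost surely. For one of these
times $s<t$ and some $\delta>0$, the path stays in $U_{B,\delta}$
during $[s,t]$. By alternative (i), the lumped diffusion started away
from the origin never hits it. By Lemma \ref{flat} and (S4), the visit
has probability zero.

Assume now that $d_A<2$. Let $B=S\setminus A$, and fix $\delta>0$ and
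$x^0\in\mathring\Sigma_B\cap U_{B,\delta}$. By alternative (ii) for
the lumped model, $\QQ_y[T_0\le t_0]=c>0$ for some interior point $y$
and some $t_0$. Take points $x^s\in\mathring\Sigma$ with $x^s_A=sy$
and $x^s\to x^0$ as $s\to0$, and start the flattened diffusion at
$x^s$. By scaling, its image under $p$, continued after
$\tau_{U_{B,\delta}}$, hits the origin by time $s^2t_0$ with
probability at least $c$. By \eqref{exit}, the probability of leaving
$U_{B,\delta}$ by that time is $O(s^2)$. By Lemma \ref{flat}(2), for
small $s$ the original diffusion visits $\Sigma_B$ from $x^s$ with
positive probability. Harnack's inequality extends this to all
starting points in $\mathring\Sigma$, and immediate entrance in
$\mathring\Sigma$ extends it to all of $\Sigma$.
\end{proof}

\begin{remark}
Let $j$ be reflecting. Apply Lemma \ref{flat} with
$B=S\setminus\{j\}$, together with uniqueness for the lumped model. As
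long as the other coordinates stay away from $0$, and up to an
equivalent change of measure, $X(j)$ is a Bessel process of dimension
$1-b_j$ run at speed $2a_{jj}$. For $-1<b_j<1$ it is instantaneously
reflected and has a nontrivial Markov local time at $0$. This is the
behavior predicted in \cite{BCL}.
\end{remark}

\end{document}
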